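\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{obs}[theorem]{Observation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{On the number of homomorphisms from odd tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study weighted homomorphisms from the discrete torus $\Z_m^n$ to a fixed graph $H$ as $n\to\infty$. Jenssen and Keevash determined their asymptotic number for even $m$, and asked what happens for odd $m$, where the torus is not bipartite. We extend their asymptotic formula to every odd $m$ and every $H$. The finitely many dominant patterns of the even case are replaced by a family of phases, which can have $n!$ members. For instance, the number of proper $4$-colourings of $\Z_3^n$ is $(18+o(1))\,2^{n}\,2^{3^{n-1}}\exp(2(3/2)^{n-1})$. The proof views phases as $n$-dominating independent sets and shows that they are rigid in the same way as ternary MDS codes.
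\end{abstract}

\section{Introduction and background}

Let $m\ge3$. The \emph{torus} $T_n=\Z_m^n$ is the graph in which $x$ and $y$ are adjacent if $x-y=\pm e_i$ for some $i$. It has $N=m^n$ vertices, it is $2n$-regular, and two vertices have at most two common neighbours. A \emph{line} in direction $i$ is a set $\{x+ae_i:a\in\Z_m\}$. Each line induces an $m$-cycle, each vertex is on $n$ lines, and each edge is on one line.

Let $H$ be a graph on $q$ vertices, with loops allowed and with positive vertex weights $\lambda_u$. For $A\subseteq V(H)$ put $\lambda(A)=\sum_{u\in A}\lambda_u$. The weight of a homomorphism $f:T_n\to H$ is $\lambda(f)=\prod_x\lambda_{f(x)}$, and we wish to determine
$$Z_n=\sum_f\lambda(f).$$
For $H=K_q$ with unit weights this is the number $c_q(T_n)$ of proper $q$-colourings. We assume that $H$ has a closed walk of length $m$, since otherwise $Z_n=0$. Throughout, $m$, $H$ and $\lambda$ are fixed, and implicit constants may depend on them.

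\begin{nota}
A \emph{list assignment} $\Psi$ on a graph gives each vertex $x$ a set $\Psi(x)\subseteq V(H)$. Its weight is $\lambda(\Psi)=\prod_x\lambda(\Psi(x))$. It is \emph{admissible} if, for each edge $xy$, every member of $\Psi(x)$ is adjacent to every member of $\Psi(y)$. A map $f$ \emph{lies in} $\Psi$ if $f(x)\in\Psi(x)$ for all $x$.

Let $\eta>0$ be the largest weight of an admissible assignment on the $m$-cycle, and call the admissible assignments of this weight \emph{tight}. A \emph{phase} is an assignment on $T_n$ which is tight on every line.
\end{nota}

If $(A_a)_{a\in\Z_m}$ is tight, then $x\mapsto A_{x_1+\dots+x_n}$ is a phase. Every phase has weight $\eta^{N/m}$. Since enlarging a list increases the weight, we have

\begin{obs}\label{forced}
Suppose that $\Psi$ is tight on a line, and let $y,z$ be the neighbours of $x$ on this line. Then $\Psi(x)$ is the set of all vertices of $H$ adjacent to every member of $\Psi(y)\cup\Psi(z)$.
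\end{obs}

To describe the homomorphisms close to a phase, we use

\begin{nota}
The \emph{defects} of $f$ with respect to a phase $\Phi$ are the vertices $x$ with $f(x)\notin\Phi(x)$. Let $w_\Phi(X)$ be the total weight of the homomorphisms with defect set $X$, divided by $\eta^{N/m}$.

A nonempty set $X\subseteq T_n$ is \emph{$r$-linked} if it becomes connected when its vertices at distance at most $r$ are joined. A \emph{cluster} is a sequence $\Gamma=(X_1,\dots,X_p)$ of $2$-linked sets for which the graph on $\{1,\dots,p\}$ joining $i\ne j$ when $\operatorname{dist}(X_i,X_j)\le2$ is connected. Its size is $\sum_i|X_i|$, and its weight is
$$w_\Phi(\Gamma)=\frac1{p!}\sum_E(-1)^{|E|}\prod_{i=1}^pw_\Phi(X_i),$$
where $E$ runs over the edge sets of the connected spanning subgraphs of that graph. Let $L_\Phi(j)$ be the total weight of the clusters of size $j$.

Finally, let $\theta\in[0,1)$ be the maximum of $1-\lambda_u/\lambda(A)$ over all lists $A$ of tight assignments and all $u\in A$.
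\end{nota}

We prove the following two theorems.

\begin{theorem}\label{main}
Let $m\ge3$, and let $J\ge0$ be an integer with $m\theta^{J+1}<1$.
\begin{itemize}
\item[(i)] With the sum taken over all phases of $T_n$,
$$Z_n=(1+o(1))\,\eta^{m^{n-1}}\sum_\Phi\exp\Bigl(\sum_{j=1}^JL_\Phi(j)\Bigr).$$
\item[(ii)] For fixed $j$ we have $L_\Phi(j)=O(n^{2j-2}m^n\theta^{jn})$, uniformly in $\Phi$.
\item[(iii)] Choose $f$ with probability $\lambda(f)/Z_n$. With probability $1-o(1)$ there is exactly one phase with respect to which $f$ has at most $N/n$ defects.
\end{itemize}
\end{theorem}

\begin{theorem}\label{col}
Let $m=2k+1$, $q\ge3$ and $(m,q)\ne(3,3)$. Write $qk=am+b$ with $0\le b<m$, and put $\theta=1-1/\lceil qk/m\rceil$. Then
$$\ln c_q(\Z_m^n)=m^{n-1}\ln\bigl(a^{m-b}(a+1)^b\bigr)+\Theta\bigl((m\theta)^n\bigr).$$
Moreover,
\begin{align*}
c_4(\Z_3^n)&\sim18\cdot2^n\cdot2^{3^{n-1}}\exp\bigl(2(3/2)^{n-1}\bigr),\\
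c_5(\Z_3^n)&\sim45\cdot2^n\cdot4^{3^{n-1}}\exp\bigl(2(3/2)^{n}\bigr),\\
c_6(\Z_3^n)&\sim90\cdot4^n\cdot8^{3^{n-1}}\exp\bigl(2(3/2)^{n}\bigr).
\end{align*}
\end{theorem}

Section 2 reviews earlier work and the results that we quote. In Section 3 we show that distinct phases are far apart, and that an assignment which is tight on nearly all lines is close to a phase. Section 4 describes the phases of colourings, derives Theorem \ref{col} from Theorem \ref{main}, and exhibits a graph with at least $n!$ phases. Theorem \ref{main} is proved in Section 5, and Section 6 lists some open problems.

\section{Results on even tori and on powers of the triangle}

Korshunov and Sapozhenko \cite{KS} found the asymptotic number of independent sets of the hypercube. Its $3$-colourings were counted by Galvin \cite{Ga}, and its $4$-colourings by Kahn and Park \cite{KaP}. Engbers and Galvin \cite{EG} described typical homomorphisms from even tori in terms of \emph{dominant patterns}. These are the pairs $(A,B)$ of completely joined subsets of $V(H)$ for which $\lambda(A)\lambda(B)$ is largest. Building on the cluster expansion approach of Jenssen and Perkins \cite{JP}, Jenssen and Keevash solved the even case.

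\begin{theorem}[Jenssen, Keevash \cite{JK}]
For even $m$ and every $(H,\lambda)$, the formula of Theorem \ref{main}(i) holds for some constant $J$, with the sum taken over the assignments which alternate between the two sets of a dominant pattern.
\end{theorem}

For even $m$ these alternating assignments are exactly our phases, so Theorem \ref{main} is new only for odd $m$. Jenssen and Keevash asked how far their results extend to that case. The only published progress known to us is due to Arras and Joos \cite{AJ}. They consider independent sets, which correspond to an edge with one loop. They give a lower bound for $\Z_3^n$, conjectured to be tight, and a less precise lower bound for longer odd cycles. Theorem \ref{main} covers this $H$ too, but our concern is with arbitrary target graphs.

Our starting point is a different problem. An independent set is \emph{$k$-dominating} if each vertex outside it has at least $k$ neighbours in it. Nagy studied these sets in powers of the triangle.

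\begin{theorem}[{Nagy \cite[Section 4.1]{Na}}]\label{nagy}
The $n$-dominating independent sets of $\Z_3^n$ are the ternary MDS codes of length $n$ and distance $2$. There are $3\cdot2^{n-1}$ of them, and all are translates of linear codes.
\end{theorem}

His proof uses the fact that each point of a line is forced by the other points, and spreads this through the cube by an argument on minimal Hamming distance. To carry the idea over, define the \emph{conflict graph} $G$ on $T_n\times V(H)$ by joining $(x,u)$ and $(y,v)$ when $xy\in E(T_n)$ and $uv\notin E(H)$. The admissible assignments are the independent sets of $G$. By Observation \ref{forced}, every phase is an $n$-dominating independent set of $G$. For general $H$ the phases are not linear, but Section 3 shows that the forcing still makes them rigid.

We quote two standard tools. First, in a graph of maximum degree $\Delta$, a given vertex lies in at most $(e\Delta)^s$ connected sets of size $s$ (see \cite{GK}). The second is the following convergence criterion, in the form used in \cite{JP,JK}.

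\begin{theorem}[Koteck\'y, Preiss \cite{KP}]\label{kp}
Let $\mathcal P$ be a family of $2$-linked sets. Let $\Xi$ be the sum of $\prod w_\Phi(X)$ over all collections of members of $\mathcal P$ at pairwise distances at least $3$. Suppose that $\alpha,\beta:\mathcal P\to[0,\infty)$ satisfy
$$\sum_{X'\in\mathcal P:\ \operatorname{dist}(X,X')\le2}w_\Phi(X')e^{\alpha(X')+\beta(X')}\le\alpha(X)\qquad\text{for all }X\in\mathcal P.$$
Then $\ln\Xi=\sum_\Gamma w_\Phi(\Gamma)$, an absolutely convergent sum over the clusters with members in $\mathcal P$. Moreover, for each $X\in\mathcal P$, the sum of $|w_\Phi(\Gamma)|e^{\beta(\Gamma)}$ over those clusters which have a member within distance $2$ of $X$ is at most $\alpha(X)$. Here $\beta(\Gamma)$ is the sum of $\beta$ over the members of $\Gamma$.
\end{theorem}

\section{Phases --- rigidity and stability}

\begin{definition}
A finite graph $F$, with loops allowed, is \emph{rigid} if for every closed walk $(a_t)_{t\in\Z_m}$ in $F$, the vertex $a_1$ is the only common neighbour of $a_0$ and $a_2$.
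\end{definition}

If $F$ is rigid, then so is the categorical product $F\times F$. Let $F_H$ be the graph whose vertices are the tight assignments on $\Z_m$, where $(A_a)$ and $(B_a)$ are adjacent if $A_a$ is completely joined to $B_a$ for every $a$.

\begin{lemma}\label{lift}
The graph $F_H$ is rigid. For $n\ge2$, sending $\Phi$ to the map $y\mapsto\Phi(y,\cdot)$ is a bijection from the phases of $T_n$ to the homomorphisms $T_{n-1}\to F_H$.
\end{lemma}

\begin{proof}
A closed walk of length $m$ in $F_H$ is an $m\times m$ array of lists with tight rows and admissible columns. The product of the column weights is $\eta^m$, so the columns are tight too. This gives the bijection. By Observation \ref{forced}, row $1$ of such an array is determined by rows $0$ and $2$. Any common neighbour of these two rows may serve as row $1$, so $F_H$ is rigid.
\end{proof}

In the next four lemmas $F$ is a fixed rigid graph. The \emph{Hamming ball} $B(y,r)$ is the subgraph of $T_n$ induced by the vertices which differ from $y$ in at most $r$ coordinates. It has at most $(nm)^r$ vertices.

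\begin{lemma}\label{plane}
If $\varphi:\Z_m^2\to F$ is a homomorphism with $\varphi(a,0)=\varphi(0,a)$ for all $a$, then $\varphi(a,b)=\varphi(a+b,0)$ for all $a,b$.
\end{lemma}

\begin{proof}
The vertices $u_a=\varphi(a,0)$ form a closed walk. Suppose that $\varphi(a,b)=u_{a+b}$ for some $b$ and all $a$, as is the case for $b=0$. We know that $\varphi(0,b-1)=u_{b-1}$. If $\varphi(a,b-1)=u_{a+b-1}$, then $\varphi(a+1,b-1)$ is adjacent both to this vertex and to $\varphi(a+1,b)=u_{a+b+1}$, so it equals $u_{a+b}$. Hence the assertion passes from $b$ to $b-1$.
\end{proof}

\begin{lemma}\label{dist}
Let $R=|V(F)|^{2m}$. Two distinct homomorphisms $T_n\to F$ differ on at least $m^{n-R}$ vertices, and on some vertex of every Hamming ball of radius $R$.
\end{lemma}

\begin{proof}
Together they form a homomorphism $\varphi:T_n\to F\times F$, which has a nonempty fibre $X$ over a vertex off the diagonal. Call directions $i$ and $j$ \emph{twins at $x$} if $\varphi(x+ae_i)=\varphi(x+ae_j)$ for all $a$. This equivalence relation has at most $R$ classes. By Lemma \ref{plane},
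\begin{equation}\label{move}
x+a(e_i-e_j)\in X\quad\text{if $x\in X$, $a\in\Z_m$ and $i,j$ are twins at $x$.}
\end{equation}

Choose a random point of $X$ one coordinate at a time, each time uniformly among the values which can be completed to a point of $X$. (This resembles the encoding argument of \cite{PPZ}.) For any $x\in X$, all but at most $R$ directions $i$ have a twin $j>i$ at $x$. For such $i$, by \eqref{move}, all $m$ values are available after $x_1,\dots,x_{i-1}$. So $x$ is chosen with probability at most $m^{R-n}$, and $|X|\ge m^{n-R}$.

Given $y$, take $x\in X$ at minimal Hamming distance from $y$. If they differ in more than $R$ coordinates, then two of these are twins at $x$, and \eqref{move} gives a closer point of $X$.
\end{proof}

The central step is that local solutions extend to global ones.

\begin{lemma}\label{ext}
There is a constant $K>R$ such that, for all $n$ and $y$, every homomorphism $B(y,K)\to F$ extends to $T_n$.
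\end{lemma}

\begin{proof}
We take $y=0$ and extend from $B(0,d-1)$ to $B(0,d)$ for $d=K+1,\dots,n$. Every edge of $B(0,d)$ lies in a subtorus $\Z_m^S$ with $|S|=d$, and every new vertex lies in exactly one of these. So it suffices to prove the following for all large $d$: if $U$ is the set of points of $\Z_m^d$ with a zero coordinate, then every homomorphism $\varphi:U\to F$ extends to $\Z_m^d$.

For $y\in\Z_m^d$ and $i\ne j$, let $\sigma^y_{ij}(a)$ be the value of $\varphi$ at the point obtained from $y$ by setting $y_i=a$ and $y_j=0$. Call $\{i,j\}$ \emph{balanced at $y$} if $\sigma^y_{ij}=\sigma^y_{ji}$. In that case Lemma \ref{plane} gives:
\begin{itemize}
\item[$(*)$] any homomorphism from the $(i,j)$-plane through $y$ to $F$ which agrees with $\varphi$ on $U$ takes the value $\sigma^y_{ij}(y_i+y_j)$ at $y$.
\end{itemize}
Fix $x\notin U$ and a set $I$ of at most five directions, and let $Q=x+\Z_m^I$.

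\emph{Some pair disjoint from $I$ is balanced at every point of $Q$.} Colour each pair $i<j$ outside $I$ by the family $(\sigma^y_{ij},\sigma^y_{ji})_{y\in Q}$. There are at most $|V(F)|^{2m^6}$ colours. As $d$ is large, Ramsey's theorem gives $i<j<l$ outside $I$ such that $x_i=x_j=x_l=:c$ and the three pairs have the same colour. Fix $y\in Q$, and let $(\sigma,\tau)$ be the common value of the colour at $y$. We display only the coordinates $i,j,l$. For all $b$,
$$\varphi(0,b,c)=\varphi(0,c,b)=\tau(b),\qquad\varphi(b,c,0)=\varphi(c,b,0)=\sigma(b).$$
Apply Lemma \ref{plane}, with origin $(c,c)$, to the plane on which coordinate $i$ is zero and to the plane on which coordinate $l$ is zero. Both lie in $U$, and we obtain $\tau(b-c)=\varphi(0,b,0)=\sigma(b-c)$. Thus $\sigma=\tau$, that is, $\{i,j\}$ is balanced at $y$.

\emph{The restriction of $\varphi$ to $Q\cap U$ extends to $Q$.} With this pair, put $\psi(y)=\varphi(y+ce_i-ce_j)$ for $y\in Q$. The translate of $Q$ used here lies in $U$, so $\psi$ is a homomorphism. If $y\in Q\cap U$, then $y$ has a zero coordinate in $I$. Hence the $(i,j)$-plane through $y$ lies in $U$, and $\psi(y)=\varphi(y)$ by $(*)$.

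Now for each $x\notin U$ choose one pair $\{i,j\}$ balanced at $x$, and define $\varphi(x)=\sigma^x_{ij}(x_i+x_j)$. Let $xx'$ be an edge with $x\notin U$. Let $I$ consist of its direction, the pair chosen for $x$, and the pair chosen for $x'$ if $x'\notin U$. By $(*)$, the extension $\psi$ to $x+\Z_m^I$ satisfies $\psi(x)=\varphi(x)$ and $\psi(x')=\varphi(x')$. So these two values are adjacent.
\end{proof}

\begin{lemma}\label{repair}
Suppose that some homomorphism $T_n\to F$ exists, and let $\varphi:T_n\setminus D\to F$ be a homomorphism. Then some homomorphism $T_n\to F$ agrees with $\varphi$ on all but at most $(nm)^{K+1}|D|$ vertices of $T_n$.
\end{lemma}

\begin{proof}
Call $y$ \emph{good} if $B(y,K)$ misses $D$. The proportion $\pi$ of vertices which are not good is at most $(nm)^K|D|/N$. We may assume that $nm\pi<1$. For good $y$, let $\varphi_y$ be an extension to $T_n$ of the restriction of $\varphi$ to $B(y,K)$. If $y$ and $y'$ are good and adjacent, then $\varphi_y$ and $\varphi_{y'}$ agree on $B(y,K-1)$, so they are equal by Lemma \ref{dist}.

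Let $y,z$ be independent uniform vertices. Each of the points
$$(z_1,\dots,z_{i-1},y_i+a,y_{i+1},\dots,y_n),\qquad 1\le i\le n,\ a\in\Z_m,$$
is uniformly distributed, and together they form a connected set containing $y$ and $z$. With probability at least $1-nm\pi$ all of them are good, and then $\varphi_y(z)=\varphi_z(z)=\varphi(z)$. It remains to fix a suitable $y$.
\end{proof}

\begin{proposition}\label{stab}
There are $\delta>0$ and an integer $A\ge1$ such that the following hold for all $n\ge2$.
\begin{itemize}
\item[(i)] Distinct phases of $T_n$ differ on at least $\delta m^n$ vertices.
\item[(ii)] There are at most $\exp(n^A)$ phases.
\item[(iii)] An assignment with $s$ non-tight lines differs from some phase on at most $n^{A-1}s$ vertices.
\end{itemize}
\end{proposition}

\begin{proof}
We use Lemma \ref{lift}. Parts (i) and (ii) follow from Lemma \ref{dist}, since a homomorphism to $F_H$ is determined by its values on one Hamming ball of radius $R$. For (iii), let $D\subseteq T_{n-1}$ be the projection of the union of the non-tight lines, so $|D|\le ms$. Outside $D$ the assignment defines a homomorphism to $F_H$, and Lemma \ref{repair} applies. As $n\ge2$, the constant factors are absorbed by increasing $A$.
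\end{proof}

\section{Phases --- constructions and colourings}

\subsection{Connections to MDS codes}

In this subsection $H=K_q$ with unit weights, $q\ge3$, $m=2k+1$ and $qk=am+b$ with $0\le b<m$. Note that $a\ge1$. The maximum independent sets of the $m$-cycle are the translates of $M=\{0,2,\dots,m-3\}$.

\begin{construction}\label{cyc}
For $c=0,\dots,q-1$, put the colour $c$ in the lists $A_{2j}$ with $ck\le j<(c+1)k$, indices taken modulo $m$. This assignment on the cycle is admissible, its lists have size $a$ or $a+1$, and $|A_0|=\lceil qk/m\rceil$.
\end{construction}

\begin{proposition}\label{class}
We have $\eta=a^{m-b}(a+1)^b$. An assignment on $T_n$ is a phase if and only if all lists have size $a$ or $a+1$, and each colour occupies a set $\{x:s\cdot x+r\in M\}$ with $s\in\{\pm1\}^n$ and $r\in\Z_m$.

Group the colours of a phase according to $\pm s$. At most one group has size not divisible by $m$, and a group of size divisible by $m$ contributes equally many colours to all lists. In particular there are $\Theta(2^{\lceil q/m\rceil n})$ phases.
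\end{proposition}

\begin{proof}
In an admissible assignment on the cycle, each colour occupies at most $k$ vertices. So the weight is at most $a^{m-b}(a+1)^b$. Equality holds exactly when each colour occupies a translate of $M$ and all lists have size $a$ or $a+1$. Construction \ref{cyc} attains it.

Suppose that a set meets every line in a translate of $M$. For $m=3$ it has the stated form by Theorem \ref{nagy}. In general, let it meet the line $\{y\}\times\Z_m$ in $M+h(y)$. Disjoint translates of $M$ differ by $\pm1$, so $h$ changes by $\pm1$ along every edge of $T_{n-1}$. As $m$ is odd, $h$ has constant slope along each line. Adjacent parallel lines have equal slopes, since otherwise the difference of $h$ between them would take the value $0$. So $h$ is affine with coefficients $\pm1$, which gives the stated form. The converse is clear.

Let $x$ be uniform in $T_n$. A group of $q_s$ colours contributes to $|\Phi(x)|$ an integer $g_s$, which depends only on $s\cdot x$ and has mean $q_sk/m$. The variables $g_s$ are pairwise independent, because $2$ is invertible modulo $m$. With $v(z)=\{z\}(1-\{z\})$ we get
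$$v(qk/m)=\Var|\Phi(x)|=\sum_s\Var g_s\ge\sum_sv(q_sk/m).$$
Now $v(z+z')\le v(z)+v(z')$, strictly unless $z$ or $z'$ is an integer, and $\gcd(k,m)=1$. Hence at most one $q_s$ is not divisible by $m$, and $\Var g_s=0$ for all the other groups.

So there are at most $\lceil q/m\rceil$ groups. Conversely, take $\lfloor q/m\rfloor$ groups of $m$ colours, each using every translate once, and arrange the remaining colours as in Construction \ref{cyc}. Any choice of the vectors $s$ then gives a phase.
\end{proof}

\begin{proof}[Proof of Theorem \ref{col}]
The parameter $\theta$ has the stated value by Proposition \ref{class}, and $\theta\ge1/2$. By definition,
\begin{equation}\label{L1}
L_\Phi(1)=\sum_x\sum_{c\notin\Phi(x)}\frac1{|\Phi(x)|}\prod_{y\sim x:\ c\in\Phi(y)}\Bigl(1-\frac1{|\Phi(y)|}\Bigr).
\end{equation}
Take the phase $x\mapsto A_{x_1+\dots+x_n}$ given by Construction \ref{cyc}. For $c=0$ and each $x$ with coordinate sum $-1$, the product in \eqref{L1} is $\theta^n$. So this phase has $L_\Phi(1)=\Omega((m\theta)^n)$. The first assertion now follows from Theorem \ref{main}(i) and (ii), as there are $e^{O(n)}$ phases.

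Let $m=3$ and $q\in\{4,5,6\}$. Then $\theta=1/2$, and we may take $J=1$. Each colour occupies a coset $\{s\cdot x=r\}$. Call a phase \emph{aligned} if it has a single group. Its three cosets then carry $2,1,1$ or $2,2,1$ or $2,2,2$ colours, in some order. Any other phase consists of a \emph{triple} of colours on the three cosets of some $s$, and $q-3$ colours on distinct cosets of some $s'\ne\pm s$.

The product in \eqref{L1} has $n$ factors. It is $2^{-n}$ if all the corresponding lists have size $2$, and $0$ otherwise. Put $\Lambda=3^{n-1}2^{-n}$. For $q=6$ all lists have size $2$, so $L_\Phi(1)=6\Lambda$.

Let $q\in\{4,5\}$. A colour whose whole coset has lists of size $2$ contributes $2\Lambda$ if $q=4$, and $\frac32\Lambda$ if $q=5$. In an aligned phase the remaining colours contribute nothing. In any other phase the remaining colours form the triple. If such a colour is missing at $x$, it appears at the neighbours $x+\epsilon s_ie_i$, $1\le i\le n$, for a single sign $\epsilon$. On these neighbours $s'\cdot y$ takes both values $s'\cdot x\pm1$. So the triple contributes nothing for $q=4$. For $q=5$ it contributes exactly at the vertices with lists of size $1$, giving $2\Lambda$ in total. To summarize:
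$$\begin{array}{c|cc|cc}
q&\text{aligned phases}&L_\Phi(1)&\text{other phases}&L_\Phi(1)\\\hline
4&36\cdot2^{n-1}&4\Lambda&O(4^n)&2\Lambda\\
5&90\cdot2^{n-1}&6\Lambda&O(4^n)&5\Lambda\\
6&90\cdot2^{n-1}&6\Lambda&6!\binom{2^{n-1}}2&6\Lambda
\end{array}$$
Since $\Lambda$ grows exponentially, the three formulas follow from Theorem \ref{main}(i).
\end{proof}

Thus for $q=4,5$ the aligned phases dominate although they form a vanishing fraction of all phases, while for $q=6$ they are negligible.

\subsection{Connections to the quaternions}

The phases above are functions of boundedly many linear forms. This fails in general, which is why Section 3 does not proceed by classification.

\begin{construction}\label{quat}
Let $m=3$. Let $H$ have as vertices the group of the $24$ unit Hurwitz quaternions, with unit weights, two of them being adjacent if their inner product is $-1/2$.
\end{construction}

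\begin{proposition}
For the graph of Construction \ref{quat}, the torus $\Z_3^n$ has at least $n!$ phases.
\end{proposition}

\begin{proof}
The vertices of a triangle of $H$ sum to zero, so an edge lies in at most one triangle. Hence tight assignments consist of singletons, and the phases are just the homomorphisms to $H$. The elements $g=(-1+\mathbf i+\mathbf j+\mathbf k)/2$ and $h=(-1+\mathbf i-\mathbf j-\mathbf k)/2$ have order $3$ and do not commute. For a permutation $\pi$ consider the alternating product
$$f_\pi(x)=g^{x_{\pi(1)}}h^{x_{\pi(2)}}g^{x_{\pi(3)}}h^{x_{\pi(4)}}\cdots.$$
Changing one coordinate multiplies $f_\pi(x)$ by a conjugate of $g^{\pm1}$ or $h^{\pm1}$, which has real part $-1/2$. So $f_\pi$ is a homomorphism. The values $f_\pi(e_i)$ give the parity of the position of each coordinate. The values $f_\pi(e_i+e_j)$ give the relative order of positions of opposite parity. These data determine $\pi$.
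\end{proof}

\section{Proof of Theorem \ref{main}}

From now on $n$ is large, and $A,\delta$ are as in Proposition \ref{stab}. We identify list assignments with sets of vertices of the conflict graph $G$, whose degrees are at most $2qn$. Call $\Psi$ \emph{maximal} if it is a maximal independent set of $G$. Let $t(\Psi)$ be the number of its non-tight lines divided by $n$.

Fix $\rho\in(0,1)$ such that each admissible, non-tight assignment on the cycle has weight at most $\rho\eta$. Multiplying over all lines, we get for admissible $\Psi$
\begin{equation}\label{energy}
\lambda(\Psi)\le\eta^{N/m}\rho^{t(\Psi)}.
\end{equation}
A vertex of $T_n$ is \emph{rough} for $\Psi$ if it lies on at least $n/4$ non-tight lines. There are at most $4mt(\Psi)$ rough vertices. Observation \ref{forced} gives the following domination property:
\begin{equation}\label{dom}
\text{if $x$ is not rough and $u\notin\Psi(x)$, then $(x,u)$ has at least $3n/4$ neighbours in $\Psi$.}
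\end{equation}

\subsection{Containers}

The greedy step in the next proof comes from the container method of Kleitman and Winston \cite{KW} and of Sapozhenko \cite{Sa}. Our first approximation is obtained differently, from Proposition \ref{stab} in subtori of logarithmic dimension. Here $o(t)$ means $t$ times a function of $n$ tending to $0$.

\begin{lemma}\label{cont}
For each $B\ge1$ there is $c>0$ such that the following holds for large $n$. Let $t\ge n$, let $\Phi$ be a phase, and let $U\subseteq T_n$ with $|U|\le n^Bt$. Consider the maximal assignments $\Psi$ which agree with $\Phi$ outside $U$ and have $t(\Psi)=t$. The homomorphisms lying in at least one of them have total weight at most $\eta^{N/m}e^{-ct}$.
\end{lemma}

\begin{proof}
Let $\varepsilon\in(0,1/4)$ be a constant, to be chosen at the end. We attach to each such $\Psi$ a container $S\supseteq\Psi$, using only $e^{o(t)}$ containers altogether.

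\emph{First approximation.} Put $d=\lceil(B+1)\log_mn\rceil$, and fix $\lfloor n/d\rfloor$ disjoint blocks of $d$ directions. One of the blocks carries at most $2dt$ non-tight lines. Partition $T_n$ into the subtori $Q$ spanned by this block. On each $Q$ choose a phase of $Q$ which differs from $\Psi$ on as few vertices as possible, preferring $\Phi|_Q$ in case of a tie. By Proposition \ref{stab}(iii), the resulting assignment differs from $\Psi$ on at most $2d^At$ vertices.

If the choice on $Q$ is not $\Phi|_Q$, then $|U\cap Q|\ge\delta m^d/2$ by Proposition \ref{stab}(i). At most $2t/(\delta n)$ subtori satisfy this inequality, and they are determined by $U$ and the block. By Proposition \ref{stab}(ii), there are at most $n\exp(2d^At/(\delta n))=e^{o(t)}$ outcomes. Reset the lists outside $U$ to those of $\Phi$. We obtain $X\subseteq V(G)$ which agrees with $\Psi$ outside $U$ and has $|X\triangle\Psi|=O(d^At)$.

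\emph{Pruning.} Suppose that $Y\subseteq V(G)$ agrees with $\Psi$ outside $U$, and that $|Y\setminus\Psi|=O(d^At)$. As long as some $p\in\Psi$ has at least $\varepsilon n$ neighbours in the current set, delete these neighbours. Call the result $Y'$. No element of $\Psi$ is deleted, and every element of $\Psi$ has fewer than $\varepsilon n$ neighbours in $Y'$.

There are $O(d^At/n)$ steps. Each chosen $p$ lies over a neighbour of $U$, so it comes from a fixed set of size at most $2qn^{B+1}t$. By the estimate $\sum_{j\le z}\binom uj\le(eu/z)^z$, a given $Y$ leads to at most $\exp(O(d^At\log n/n))=e^{o(t)}$ sets $Y'$.

\emph{The container.} Prune $X$ to $X'$. Let $Y$ agree with $\Phi$ outside $U$, and let it consist over $U$ of all vertices of $G$ with fewer than $\varepsilon n$ neighbours in $X'$. Then $Y\supseteq\Psi$. By \eqref{dom}, an element of $Y\setminus\Psi$ either lies over a rough vertex or has at least $n/2$ neighbours in $\Psi\setminus X'=\Psi\setminus X$. Hence $|Y\setminus\Psi|\le4mqt+4q|\Psi\setminus X|=O(d^At)$. Prune $Y$ to $Y'$, and let $S$ be the set of elements of $Y'$ with fewer than $\varepsilon n$ neighbours in $Y'$.

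Then $S\supseteq\Psi$, there are $e^{o(t)}$ possibilities for $S$, and $G[S]$ has maximum degree less than $\varepsilon n$. By \eqref{dom}, all of $S\setminus\Psi$ lies over rough vertices. Every edge of $G[S]$ meets $S\setminus\Psi$, so $G[S]$ has at most $4mq\varepsilon nt$ edges. Thus $S$ is admissible on all but that many lines. Multiplying over all lines gives
\begin{equation}\label{Sw}
\lambda(S)\le\eta^{N/m}e^{C\varepsilon t},
\end{equation}
with a constant $C$ independent of $\varepsilon$.

\emph{Counting in a container.} Define $\gamma>0$ by $4^\gamma=\rho^{-1/2}$, and take a maximal matching in $G[S]$.

Suppose that it has fewer than $\gamma t$ edges. Its vertices cover all edges of $G[S]$, and a maximal independent set of $G[S]$ is determined by its intersection with a vertex cover. So $S$ contains at most $4^{\gamma t}$ of our assignments $\Psi$. By \eqref{energy}, their total weight is at most $\eta^{N/m}\rho^{t/2}$.

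Otherwise, at least $\gamma t/(2q)$ of the matching edges lie over pairwise disjoint edges of $T_n$. Each of them forbids one pair of values. Let $\kappa=\min_u\lambda_u/\lambda(V(H))$. Then the homomorphisms lying in $S$ have total weight at most $\lambda(S)\exp(-\kappa^2\gamma t/(2q))$. Choose $\varepsilon$ with $C\varepsilon\le\kappa^2\gamma/(4q)$ and apply \eqref{Sw}.

In both cases the contribution of $S$ is at most $\eta^{N/m}e^{-\Omega(t)}$. Summing over the containers proves the lemma.
\end{proof}

\subsection{Defects of a phase}

Fix a phase $\Phi$ and write $w=w_\Phi$. All estimates are uniform in $\Phi$. For $g:X\to V(H)$ and $y\notin X$, let $\Phi_g(y)$ be the set of those $u\in\Phi(y)$ which are adjacent to $g(x)$ for every neighbour $x\in X$ of $y$. Then
\begin{equation}\label{wX}
w(X)=\sum_g\prod_{x\in X}\frac{\lambda_{g(x)}}{\lambda(\Phi(x))}\prod_{y\notin X}\frac{\lambda(\Phi_g(y))}{\lambda(\Phi(y))},
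\end{equation}
where $g$ runs over the homomorphisms $T_n[X]\to H$ with $g(x)\notin\Phi(x)$ for all $x\in X$. In particular $w(X)$ is the product of the weights of the maximal $2$-linked subsets of $X$, which we call its \emph{components}.

A \emph{polymer} is a $2$-linked set of at most $N/n^3$ vertices. Fix $\theta_1\in(\theta,1)$ with $m\theta_1^{J+1}<1$, and put
$$\alpha(X)=\frac{|X|}{n^{A+1}},\qquad\beta(X)=\min\{|X|,J+1\}\,n\ln\frac1{\theta_1}.$$

\begin{lemma}\label{poly}
For every vertex $v$, the sum of $w(X)e^{\alpha(X)+\beta(X)}$ over the polymers $X\ni v$ is at most $n^{-A-4}$.
\end{lemma}

\begin{proof}
There are at most $(4en^2)^s$ polymers of size $s$ containing $v$. For $g$ in \eqref{wX}, let $W$ be the set of $y\notin X$ with $\Phi_g(y)\ne\Phi(y)$. Each such $y$ contributes a factor at most $\theta$, so $w(X)\le\kappa^{-|X|}\max_g\theta^{|W|}$. By Observation \ref{forced}, each $x\in X$ has in every direction a neighbour whose list contains a non-neighbour of $g(x)$. This neighbour lies in $X\cup W$. We distinguish three ranges of $s=|X|$.

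\emph{Case $s\le\sqrt n$.} Of these $n$ neighbours of $x$, at most $s$ lie in $X$, and at most $2s$ are adjacent to another vertex of $X$. Hence
\begin{equation}\label{small}
w(X)\le\kappa^{-s}\theta^{s(n-3s)}.
\end{equation}
These polymers contribute at most $\sum_{s\ge1}(4e^2n^2\kappa^{-1}\theta^{n-3\sqrt n}\theta_1^{-n})^s=e^{-\Omega(n)}$.

\emph{Case $\sqrt n<s\le n^{A+2}$.} Let $z$ be uniform in $X\cup W$. Given all coordinates but one, $z$ is uniform on the intersection of $X\cup W$ with a line. This intersection has at least two points if $z\in X$. So the chain rule for entropy gives
$$\log_2|X\cup W|\ge\sum_{i=1}^n\mathbb H\bigl(z_i\mid(z_j)_{j\ne i}\bigr)\ge\frac{ns}{|X\cup W|}.$$
As $|X\cup W|\le(2n+1)s\le n^{A+4}$, we get $|W|=\Omega(ns/\log n)$. The saving $\theta_1^{|W|}$ outweighs the number of polymers and the other factors, which together are $\exp(O(s\log n+n))$. The total contribution is $e^{-\Omega(n)}$.

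\emph{Case $s>n^{A+2}$.} Let $f$ be a homomorphism with defect set $X$, and let $g=f|_X$. The lists $\{f(x)\}$ on $X$ and $\Phi_g(y)$ elsewhere form an admissible assignment in which $f$ lies. Extend it to a maximal assignment $\Psi$. Put $t=t(\Psi)$, and let $D\supseteq X$ be the set where $\Psi$ and $\Phi$ differ.

We have $\Psi(y)\supseteq\Phi(y)$ at distance at least $2$ from $X$. By Observation \ref{forced}, equality holds at distance at least $3$. Hence $|D|\le5n^2s<\delta N/2$, and $\Phi$ is the phase closest to $\Psi$. Proposition \ref{stab}(iii) gives
\begin{equation}\label{iso}
s\le|D|\le n^At.
\end{equation}
Therefore $t>n^2$ and $\alpha(X)+\beta(X)=o(t)$.

Let $r=A+1$. We claim that within distance $r$ of any $x\in X$ there are at least $n/4$ rough vertices or at least $(n/4)^r/r!$ vertices of $D$. By Observation \ref{forced}, $x$ has a neighbour in $D$ in every direction. Likewise, a vertex of $D$ has a neighbour in $D$ on each line through it on which $\Psi$ is tight. If the first alternative fails, we can walk $r$ steps from $x$ through non-rough vertices of $D$, using a new direction each time. There are at least $3n/4-n/4-r\ge n/4$ choices at each step, and at most $r!$ of these walks share an endpoint. This proves the claim.

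Let $Y$ be a maximal subset of $X$ which contains $v$ and has pairwise distances greater than $2r$. The balls of radius $r$ around its points are disjoint, so the claim and \eqref{iso} give
$$|Y|\le\frac{16mt}n+\frac{4^rr!\,|D|}{n^r}=O(t/n).$$
The set $Y$ is $(4r+2)$-linked and contains $v$. So for given $t$ there are $\exp(O(t\log n/n))=e^{o(t)}$ possibilities for it. The set $U$ of vertices within distance $2r+2$ of $Y$ contains $D$, and $|U|\le n^{2r+2}t$.

Apply Lemma \ref{cont} for each $t$ and $Y$. The polymers of this case contribute at most $\sum e^{-ct+o(t)}$, summed over the multiples $t>n^2$ of $1/n$. This is $e^{-\Omega(n^2)}$.
\end{proof}

\subsection{Summing over the phases}

\begin{proof}[Proof of Theorem \ref{main}]
The union of a cluster of size $j$ is a $2$-linked set of at most $j$ vertices. So there are $O(Nn^{2j-2})$ such clusters, and (ii) follows from \eqref{small}.

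Let $\mathcal F_\Phi$ be the set of homomorphisms all of whose defect components with respect to $\Phi$ are polymers. Its total weight is $\eta^{N/m}\Xi_\Phi$, where $\Xi_\Phi\ge1$ is the sum in Theorem \ref{kp} for the family of all polymers. At most $5n^2|X|$ vertices are within distance $2$ of $X$, so Lemma \ref{poly} verifies the hypothesis of that theorem. A cluster of size greater than $J$ has $e^{\beta(\Gamma)}\ge\theta_1^{-(J+1)n}$. Applying the last part of Theorem \ref{kp} to all $N$ singletons, we find
\begin{equation}\label{trunc}
\Bigl|\ln\Xi_\Phi-\sum_{j=1}^JL_\Phi(j)\Bigr|\le(m\theta_1^{J+1})^n=o(1).
\end{equation}

\emph{Upper bound.} Suppose that $f$ belongs to no $\mathcal F_\Phi$, and let $\Psi$ be a maximal assignment in which $f$ lies. Then $\Psi$ differs from every phase on more than $N/n^3$ vertices, so $t(\Psi)\ge N/n^{A+3}$ by Proposition \ref{stab}(iii). Apply Lemma \ref{cont} with $U=T_n$ and sum over $t$. These homomorphisms have total weight $o(\eta^{N/m})$, and hence
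$$Z_n\le(1+o(1))\,\eta^{N/m}\sum_\Phi\Xi_\Phi.$$

\emph{Lower bound.} Choose $f\in\mathcal F_\Phi$ with probability proportional to $\lambda(f)$. A polymer $X$ is a defect component with probability at most $w_\Phi(X)$. By Lemma \ref{poly}, the expected number of defects is at most $Nn^{-A-4}$. So $f$ has at most $N/n$ defects with probability $1-o(1)$.

Let $\Phi'\ne\Phi$ be another phase, and let $P=\{x:\Phi(x)\not\subseteq\Phi'(x)\}$. By Observation \ref{forced}, a vertex $x$ with $\Phi'(x)\not\subseteq\Phi(x)$ has a neighbour in $P$ in direction $1$. So $|P|\ge\delta N/3$ by Proposition \ref{stab}(i). A homomorphism with at most $N/n$ defects for both phases takes its values in $\Phi(x)\cap\Phi'(x)$ outside a set of at most $2N/n$ vertices. There are $e^{o(N)}$ choices for that set, so such homomorphisms have total weight at most
$$\eta^{N/m}e^{o(N)}\theta_1^{\delta N/3}=\eta^{N/m}e^{-\Omega(N)}.$$
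By Proposition \ref{stab}(ii), this remains true after summing over $\Phi'$.

Hence the members of $\mathcal F_\Phi$ which have at most $N/n$ defects for $\Phi$, and for no other phase, have total weight $(1-o(1))\eta^{N/m}\Xi_\Phi$. These sets are disjoint for distinct phases. Together with the upper bound and \eqref{trunc}, this proves (i) and (iii).
\end{proof}

\section{Concluding remarks and open problems}

Theorem \ref{main} reduces the count, for every $H$, to finitely many cluster terms for each phase. We have described the phases explicitly for colourings. For general $H$, Proposition \ref{stab} only bounds their number by $\exp(n^A)$, and Construction \ref{quat} shows that $\exp(\Omega(n\log n))$ occurs.

\begin{problem}
Is the number of phases always $\exp(O(n\log n))$? For which $H$ is it $\exp(O(n))$?
\end{problem}

When $m$ divides $q$, the two lines of thought behind Theorem \ref{col} can point in different directions: the phases with many groups are the most numerous, but higher cluster terms may favour others.

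\begin{problem}
Determine, for all odd $m$ and all $q$, which phases of Proposition \ref{class} dominate the sum in Theorem \ref{main}(i).
\end{problem}

The graph $\Z_3^n$ is also the Cartesian power of $K_3$. For larger cliques the phases include all Latin hypercubes of the given order, and Lemma \ref{plane} has no direct analogue.

\begin{problem}
Does a formula like that of Theorem \ref{main} hold for the Cartesian powers of $K_m$ with $m\ge4$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AJ} P. Arras, F. Joos, Independent sets in discrete tori of odd sidelength, arXiv:2310.02747.

\bibitem{EG} J. Engbers, D. Galvin, $H$-coloring tori, J. Combin. Theory Ser. B 102 (2012), 1110--1133.

\bibitem{Ga} D. Galvin, On homomorphisms from the Hamming cube to $\Z$, Israel J. Math. 138 (2003), 189--213.

\bibitem{GK} D. Galvin, J. Kahn, On phase transition in the hard-core model on $\Z^d$, Combin. Probab. Comput. 13 (2004), 137--164.

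\bibitem{JK} M. Jenssen, P. Keevash, Homomorphisms from the torus, Adv. Math. 430 (2023); arXiv:2009.08315.

\bibitem{JP} M. Jenssen, W. Perkins, Independent sets in the hypercube revisited, J. London Math. Soc. 102 (2020), 645--669.

\bibitem{KaP} J. Kahn, J. Park, The number of 4-colorings of the Hamming cube, Israel J. Math. 236 (2020), 629--649.

\bibitem{KW} D. J. Kleitman, K. J. Winston, On the number of graphs without 4-cycles, Discrete Math. 41 (1982), 167--172.

\bibitem{KS} A. D. Korshunov, A. A. Sapozhenko, The number of binary codes with distance 2, Problemy Kibernet. 40 (1983), 111--130.

\bibitem{KP} R. Koteck\'y, D. Preiss, Cluster expansion for abstract polymer models, Comm. Math. Phys. 103 (1986), 491--498.

\bibitem{Na} Z. L. Nagy, On the number of $k$-dominating independent sets, J. Graph Theory 84 (2017), 566--580.

\bibitem{PPZ} R. Paturi, P. Pudl\'ak, F. Zane, Satisfiability coding lemma, Chicago J. Theoret. Comput. Sci. (1999), Article 11.

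\bibitem{Sa} A. A. Sapozhenko, On the number of connected subsets with given cardinality of the boundary in bipartite graphs, Metody Diskret. Analiz. 45 (1987), 42--70.

\end{thebibliography}

\end{document}
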